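\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\overline{m}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\done}{\hfill$\Box$}

\title{\bf Cross-over in the Wall Energy of Soft Films:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The energy of a domain wall in a soft ferromagnetic film follows one scaling
law in thin films and another in thick films. Otto proved this in 2002 and
located the cross-over. We give a short, self-contained proof of his result in
its full parameter range. The lower bound comes from two explicit test
functions, and the upper bound from two explicit stream functions. No Fourier
transform, harmonic extension or fractional trace norm is needed.
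\end{abstract}

\section{Introduction}

A scaling law for a minimal energy combines two statements: some configuration
achieves a certain energy, and no configuration does much better. Near a
cross-over, two different configurations compete, and the lower bound has to be
sharp for both. Domain walls in soft ferromagnetic films are a standard
example. The competitors are the N\'eel wall, which spreads its magnetic charges
over long tails, and the asymmetric Bloch wall, which has no charges at all.

The following earlier work is the closest to this note.
\begin{itemize}
\item The cross-over in the energy (Otto \cite{Otto}). This is the result we
reprove. Its lower bound rests on two interpolation estimates. One is a global
$L^2$-bound for the out-of-plane component, obtained from a test function built
out of the magnetization. The other is an $L^\infty$-bound, obtained in three
steps from a harmonic extension and the $H^{1/2}$ trace characterization. The
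two upper bounds are sketched.
\item The N\'eel wall (Melcher \cite{Melcher}, Garc\'{\i}a-Cervera \cite{Garcia},
Ignat and Moser \cite{IM}). These papers study one-dimensional models in far
more detail than a scaling law requires. In \cite{IM}, the stray-field energy is
bounded below by comparison with a limiting potential whose trace jumps at each
wall. Our test function (\ref{zeta}) is a crude relative of that potential.
\item Walls without stray field (Hubert \cite{Hubert}; D\"oring, Ignat and Otto
\cite{DIO}; D\"oring and Ignat \cite{DI}). The stream function Ansatz is
Hubert's. Rigorous constructions are given in \cite[Appendix]{DIO} for arbitrary
wall angles and in \cite{DI} for small ones. The main result of \cite{DIO} is a
$\Gamma$-limit. It is sharper than a scaling law, but concerns only thicknesses
comparable to the critical one.
\end{itemize}

We keep the plan of \cite{Otto}. The two wall types, the core and tail lengths,
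and the idea of testing Maxwell's equations around a zero of the averaged
easy-axis component all come from there. What changes is the proof of each of
the four estimates. The asymmetric Bloch wall is given by the closed formula
(\ref{psi}). In the N\'eel wall we prescribe the angle instead of a component,
which removes the singular weight from the exchange energy. The out-of-plane
component is estimated at one point only, so a fixed bump function suffices.
Finally, the three-step interpolation becomes a single test, which compares the
core directly with the tails. In both bounds the logarithm comes from the same
elementary integral (\ref{w}).

\section{The wall problem from micromagnetics}

Let $\Omega=\R\times(-\frac t2,\frac t2)$, with coordinates $x=(x_1,x_3)$, be the
cross-section of a film of thickness $t$. A magnetization
$m\in H^1_{loc}(\Omega;\R^3)$ is {\it admissible} if
\begin{equation}\label{adm}
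|m|=1\quad\mbox{and}\quad
\lim_{x_1\to\pm\infty}m_2(x_1,x_3)=\pm1\quad\mbox{for a.e.\ }x_3 .
\end{equation}
We write $M$ for the planar field $(m_1,m_3)$, extended by zero to $\R^2$. Given
an exchange length $d>0$ and a quality factor $Q>0$, the wall energy is the sum
of an exchange, an anisotropy and a stray-field term,
\[
E(m)=d^2\int_\Omega|\nabla m|^2+Q\int_\Omega|M|^2+\int_{\R^2}|\nabla u|^2 .
\]
Here $\nabla u\in L^2(\R^2)$ is determined by
\begin{equation}\label{maxwell}
\int_{\R^2}\nabla u\cdot\nabla\zeta=\int_\Omega M\cdot\nabla\zeta
\quad\mbox{for all }\zeta\in C_0^\infty(\R^2).
\end{equation}
The regime of \cite{Otto} is $Q\ll1$ and $Q\ll(t/d)^2\ll Q^{-1}$. It is contained
in the range
\begin{equation}\label{regime}
e\,Q\le(t/d)^2\le Q^{-1}.
\end{equation}

\begin{proposition}[Otto]\label{main}
Under the assumption (\ref{regime}),
\begin{equation}\label{law}
\inf_{m\ \mathrm{admissible}}E(m)
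\;\sim\;\Big(\frac1{d^2}+\frac1{t^2}\ln\frac{t^2}{Qd^2}\Big)^{-1}
\;\sim\;
\begin{cases}
d^2&\mbox{if }(\frac td)^2\gtrsim\ln\frac1Q,\\[1ex]
t^2\big/\ln\frac{t^2}{Qd^2}&\mbox{if }(\frac td)^2\lesssim\ln\frac1Q.
\end{cases}
\end{equation}
\end{proposition}

The notation $A\lesssim B$ means $A\le CB$ with a universal constant $C$, and
$A\sim B$ means $A\lesssim B\lesssim A$. As in \cite{Otto}, the assertion concerns
the value of the least energy. That it is attained is a separate matter, treated
in \cite[Section 3]{DIO} and not used here.

\section{Proof}

We measure length in units of $t/2$, so that from now on
$\Omega=\R\times(-1,1)$. Put
\[
\rho=\frac{d^2}{t^2},\qquad \ell=\frac1Q,\qquad
L=\ln\frac\ell\rho,\qquad K=L+\frac1\rho .
\]
Then (\ref{regime}) says that $L\ge1$ and $1/\ell\le\rho$. We have
$\frac14t^2F\le E\le t^2F$, where
\[
F=F(m)=\rho\int_\Omega|\nabla m|^2+\frac1\ell\int_\Omega|M|^2
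+\int_{\R^2}|\nabla u|^2 .
\]
So the first relation in (\ref{law}) reads $\inf F\sim1/K$. The first two lemmas
provide the asymmetric Bloch wall and the N\'eel wall.

\begin{lemma}\label{bloch}
There is an admissible $m$ with $F(m)\lesssim\rho+1/\ell$.
\end{lemma}

\begin{lemma}\label{neel}
There is an admissible $m$ with $F(m)\lesssim K/L^2$.
\end{lemma}

The other two lemmas concern the vertical average of $m$ at a single point,
\[
a=\om(0),\qquad\mbox{where}\quad \om(x_1)=\frac12\int_{-1}^1m(x_1,x_3)\,dx_3 .
\]

\begin{lemma}\label{three}
Every admissible $m$ of finite energy satisfies $a_3^2\lesssim(1+1/\rho)\,F(m)$.
\end{lemma}

\begin{lemma}\label{one}
Every admissible $m$ of finite energy satisfies $a_1^2\lesssim K\,F(m)$.
\end{lemma}

The proofs share three observations. First, (\ref{maxwell}) says that $\nabla u$
is the orthogonal projection of $M$ onto the $L^2$-closure of
$\{\nabla\zeta:\zeta\in C_0^\infty(\R^2)\}$. Every field
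$\nabla^\perp\psi=(-\partial_3\psi,\partial_1\psi)$ with $\psi\in H^1(\R^2)$ is
orthogonal to this space. Hence, for all $\zeta,\psi\in H^1(\R^2)$,
\begin{align}
\Big(\int_\Omega M\cdot\nabla\zeta\Big)^2&\le F\int_{\R^2}|\nabla\zeta|^2,
\label{test}\\
\int_{\R^2}|\nabla u|^2&\le\int_{\R^2}|M-\nabla^\perp\psi|^2 .\label{stream}
\end{align}
These are the classical dual principles of magnetostatics, see \cite{DMRS}.

Second, the Cauchy--Schwarz inequality gives
\begin{equation}\label{holder}
|\om(x_1)-a|^2\le|x_1|\int_\R\Big|\frac{d\om}{dx_1}\Big|^2\le\frac{|x_1|}\rho\,F .
\end{equation}
Together with Poincar\'e's inequality in $x_3$, this yields
\begin{equation}\label{poincare}
\int_S|m-a|^2\lesssim\frac F\rho\qquad\mbox{for the square }S=(-1,1)^2 .
\end{equation}

Third, let $r(x)$ be the distance from $x\in\R^2$ to the segment
$\{0\}\times[-1,1]$. Then $|\nabla r|\le1$ and $|x_1|\le r$, with $r=|x_1|$ in
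$\Omega$. Set $w=1/\max\{r,\rho\}$ where $r<\ell$, and $w=0$ elsewhere. The set
$\{r<\sigma\}$ has area $4\sigma+\pi\sigma^2$, so
\begin{equation}\label{w}
\int_{\R^2}w^2=\int_0^\ell\frac{4+2\pi\sigma}{\max\{\sigma,\rho\}^2}\,d\sigma
\le\frac8\rho+\pi+2\pi L\lesssim K .
\end{equation}

\pf{Lemma \ref{bloch}}
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,\frac13]$, $\chi=1$ on
$[1,\infty)$ and $0\le\chi'\le2$. With $s=\sqrt{1+x_1^2}$, define
\begin{equation}\label{psi}
\psi(x)=\int_{|x|}^1\chi(3\sigma)\,d\sigma+\chi(|x|)\,(s-1).
\end{equation}
The first term is the cone $1-|x|$ suggested in \cite{Otto}, with its tip rounded
off. The second term corrects its boundary values. Indeed, $\psi$ is smooth on
$\R^2$ and equals $s-|x|$ for $|x|\ge1$, so it vanishes on $\partial\Omega$. For
$x\ne0$,
\[
\nabla\psi=-\frac{\big((\alpha-\beta)x_1,\ \alpha x_3\big)}{|x|},\qquad
\alpha=\chi(3|x|)-\chi'(|x|)(s-1),\qquad \beta=\chi(|x|)\frac{|x|}s .
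\]
Wherever $\chi'(|x|)\neq0$ we have $\chi(3|x|)=1$ and $0\le s-1\le\sqrt2-1<\frac12$.
Thus $\alpha,\beta\in[0,1]$ for $|x|\le1$. For $|x|\ge1$ and $|x_3|\le2$ we have
$\alpha=1$ and $\beta\in[0,2]$. In both cases $|\alpha|\le1$ and
$|\alpha-\beta|\le1$. Therefore
\[
g:=1-|\nabla\psi|^2\ge0\quad\mbox{for }|x_3|\le2 .
\]
Moreover, $g=0$ on the boundary of $D=\{x_1>0,\ |x|>\frac13\}$, because there
$\alpha=1$ and $\beta x_1=0$. So we obtain a continuous unit vector field on
$\overline\Omega$ by setting
\[
(m_1,m_3)=\nabla^\perp\psi,\qquad
m_2=\sqrt g\ \mbox{ in }D,\qquad m_2=-\sqrt g\ \mbox{ outside }D .
\]

This field is Lipschitz on $R=[-2,2]\times[-1,1]$, by the standard argument for
Glaeser's inequality \cite{Glaeser}.\footnote{To our recollection, that
inequality serves the same purpose in the construction of \cite{DIO}.} Namely,
for a fixed small $h>0$, Taylor's formula gives
\[
0\le g\big(x-h\nabla g(x)\big)\le g(x)-\tfrac h2|\nabla g(x)|^2
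\quad\mbox{for all }x\in R .
\]
Hence the continuous function $m_2$ satisfies
$|\nabla m_2|^2=|\nabla g|^2/(4g)\le1/(2h)$ off its zero set in $R$, and so it is
Lipschitz on $R$.

In $\Omega\setminus R$ we have
\[
\psi=s-|x|=\frac{1-x_3^2}{s+|x|},\qquad
\nabla\psi=-\frac{(x_1\psi/s,\ x_3)}{|x|},\qquad
|\nabla^2\psi|\le\frac1{s^3}+\frac1{|x|}.
\]
So there $g\ge1-2/x_1^2\ge\frac12$ and $|\psi|+|M|+|\nabla m|\lesssim1/|x_1|$. It
follows that $m$ is admissible, and that $\int_\Omega|\nabla m|^2$ and
$\int_\Omega|M|^2$ are finite universal constants. Finally,
$1_\Omega\psi\in H^1(\R^2)$ and $M=\nabla^\perp(1_\Omega\psi)$, so $\nabla u=0$ by
(\ref{stream}). \done

\pf{Lemma \ref{neel}}
Define an angle on $\R^2$ and a magnetization on $\Omega$ by
\[
\varphi=\frac\pi{2L}\,\ln\frac{\max\{r,\ell\}}{\max\{r,\rho\}},\qquad
m=\big(\sin\varphi,\ \operatorname{sign}(x_1)\cos\varphi,\ 0\big).
\]
Since $\varphi=\frac\pi2$ for $r\le\rho$ and $\varphi=0$ for $r\ge\ell$, the field
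$m$ is Lipschitz and admissible. We have $|\nabla m|=|\nabla\varphi|$ and
$|M|\le\varphi$. So the first two terms of $F$ add up to at most
\[
\frac{\pi^2}{L^2}\Big(\rho\int_\rho^\ell\frac{d\sigma}{\sigma^2}
+\frac1\ell\int_0^\ell\ln^2\frac\ell\sigma\,d\sigma\Big)
\le\frac{3\pi^2}{L^2}\lesssim\frac K{L^2}.
\]
For the third term, take $\psi=-T\sin\varphi$ with $T=x_3/\max\{|x_3|,1\}$. Since
$\partial_3T=1_\Omega$, we get
$M-\nabla^\perp\psi=T\cos\varphi\,\nabla^\perp\varphi$. This field has length at
most $|\nabla\varphi|\le\frac\pi{2L}w$. By (\ref{stream}) and (\ref{w}),
$\int_{\R^2}|\nabla u|^2\lesssim K/L^2$. \done

\pf{Lemma \ref{three}}
Let $\zeta=\max\{1-|x-(0,1)|,\,0\}$, a bump centered on the upper surface. It
vanishes in $\Omega\setminus S$, and
\[
\int_\Omega\partial_1\zeta=0,\qquad
\int_\Omega\partial_3\zeta=\int_\R\zeta(x_1,1)\,dx_1=1,\qquad
\int_{\R^2}|\nabla\zeta|^2=\pi .
\]
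Therefore
\[
a_3=\int_\Omega M\cdot\nabla\zeta+\int_S\big((a_1,a_3)-M\big)\cdot\nabla\zeta .
\]
The square of the first term is $\lesssim F$ by (\ref{test}). The square of the
second is $\lesssim F/\rho$ by (\ref{poincare}). \done

\pf{Lemma \ref{one}}
We test with the Lipschitz function
\begin{equation}\label{zeta}
\zeta=x_1\Big(\frac1{\max\{r,\rho\}}-\frac1{\max\{r,\ell\}}\Big).
\end{equation}
It vanishes for $r\ge\ell$. The product rule and $|x_1|\le r$ give
$|\nabla\zeta|\le2w$. In $\Omega$ we have $r=|x_1|$, so there
\[
\partial_3\zeta=0,\qquad
\partial_1\zeta=\frac1\rho\,1_{\{|x_1|<\rho\}}-\frac1\ell\,1_{\{|x_1|<\ell\}} .
\]
Thus $\int_\Omega M\cdot\nabla\zeta=4(A_\rho-A_\ell)$, where $A_\lambda$ is the mean
of $m_1$ over $(-\lambda,\lambda)\times(-1,1)$. Now write
\[
a_1=(a_1-A_\rho)+(A_\rho-A_\ell)+A_\ell .
\]
Each part of the energy controls one summand. Exchange gives
$(a_1-A_\rho)^2\le F$, by (\ref{holder}). The stray field gives
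$(A_\rho-A_\ell)^2\lesssim KF$, by (\ref{test}) and (\ref{w}). Anisotropy gives
$A_\ell^2\le\frac1{4\ell}\int_\Omega m_1^2\le F$. Since $K\ge1$, the lemma follows.
\done

\pf{Proposition \ref{main}}
Let $m$ be admissible with finite energy. Then $\om_2$ is continuous, and it tends
to $\pm1$ at $\pm\infty$ by (\ref{adm}) and dominated convergence. After a
translation in $x_1$ we may therefore assume $a_2=0$. From $|m|=1$, Lemmas
\ref{three} and \ref{one}, and (\ref{poincare}) we obtain the lower bound:
\[
4=\int_S|m|^2\le8\,(a_1^2+a_3^2)+2\int_S|m-a|^2\lesssim K\,F(m).
\]

For the upper bound there are two cases. If $L\le1/\rho$, then Lemma \ref{bloch}
and $1/\ell\le\rho$ give $\inf F\lesssim\rho\le2/K$. If $L\ge1/\rho$, then Lemma
\ref{neel} gives $\inf F\lesssim K/L^2\le4/K$. Hence $\inf E\sim t^2/K$, which is
the first relation in (\ref{law}).

To get the second, write $\tau=(t/d)^2$, so that $K=\tau+L$ and
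$L=\ln\frac1Q+\ln\tau$. If $\tau\gtrsim\ln\frac1Q$, then $L\lesssim\tau$, and so
$t^2/K\sim d^2$. If $\tau\lesssim\ln\frac1Q$, then $\tau\lesssim L$, because either
$\tau\le1\le L$ or $\ln\frac1Q\le L$. In that case $t^2/K\sim t^2/L$. \done

\end{document}
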